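# Noncommutative stochastic differential equations: arbitrary integrators and stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel, Kemp, and Nikitopoulos proved existence, uniqueness, and a blow-up alternative for noncommutative stochastic integral equations whose driver is continuous and dominated by a measure. We show that their theorem holds for every noncommutative $L^p$-integrator.

We then answer their question about existence up to a noncommutative stopping time. Let the driver be any $L^q$-integrator, $2\le q<\infty$, whose integrands can be multiplied by adapted contractions. If the coefficient is Lipschitz merely on operator-norm balls and the initial value is bounded, there is a bounded solution up to a strictly positive projection-valued stopping time, which obeys an exit estimate. The solution is unique once the stopping time is fixed. In contrast with the classical case, such an equation can have two global solutions. Our main tool is a continuous-time version of Cuculescu's projections.

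**Keyphrases:** noncommutative stochastic analysis, integrators, stochastic differential equations, stopping times, Cuculescu projections

## 1. Introduction

A classical stochastic differential equation (SDE) may be driven by any semimartingale. If its coefficient is only locally Lipschitz, it can still be solved up to a stopping time [Pr, Ch. V].

Noncommutative SDEs have mostly been studied one driver at a time. For free Brownian motion, see Biane–Speicher [BS], Kargin [Ka], and Wei–Yin [WY]. For the $\mathsf q$-Brownian motions, see Deya–Schott [DS] and Chandra–Hairer–Peev [CHP]. The most general theory we know is that of Jekel, Kemp, and Nikitopoulos [JKN], who introduced a noncommutative version of Bichteler's $L^p$-integrators [Bi].

Their main theorem [JKN, §3.1] has two limitations. It requires a continuous driver satisfying estimates of the form
$$\Big\|\int_0^tH[dX]\Big\|_p\le a_T\Big(\int_0^t\|H\|^2\,d\rho\Big)^{1/2}\qquad(t\le T)\tag{1.1}$$
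for an atomless measure $\rho$. Its lifetime is also deterministic, so it misses the classical local theory. In [JKN, §4.3], the authors ask for a version with noncommutative stopping times that covers this theory as well as their results for free and $\mathsf q$-Brownian motion. We remove the first limitation and give such a version.

**Organization of paper.** The rest of this section states the results. Section 2 treats arbitrary integrators. Section 3 constructs stopping times, and section 4 uses them to solve equations. Section 5 contains examples and the counterexample to uniqueness.

### 1.1. Noncommutative $L^p$-integrators

We use the framework of [JKN]. Fix conditionable filtered $\mathrm C^*$-probability spaces $(\mathcal B,(\mathcal B_t),\mathbb E)$ and $(\mathcal C,(\mathcal C_t),\tau)$, for example filtered tracial von Neumann algebras. Write $L^p=L^p(\mathcal C,\tau)$. The subscript $\beta\in\{\emptyset,\mathrm{sa}\}$ selects all elements or the self-adjoint ones. RCLL means right-continuous with left limits.

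Fix $p_0\in[1,\infty]$. A **compatible normed filtration** $\mathbb G=(\mathcal G_t)$ is an increasing family of complex vector spaces of bounded real-linear maps $L^{p_0}(\mathcal B)\to L^1$. Each $\mathcal G_t$ is complete for a common norm $\|\cdot\|_{\mathbb G}$, and its members intertwine the conditional expectations at all times $u\ge t$.

Elementary integrands are finite sums of terms $1_{(s,t]}S$ with $S\in\mathcal G_s$ and $1_{\{0\}}S$ with $S\in\mathcal G_0$. The class $\mathcal I_{\mathbb G}$ of **predictable** integrands is the smallest one that contains these and is closed under locally bounded pointwise convergence of sequences. To prove a statement *by closure* is to check it for elementary integrands and pass to such limits.

A process $X\colon\mathbb R_+\to L^{p_0}(\mathcal B)$ is an **$L^p$-integrator with respect to $\mathbb G$** if the elementary integral extends to $\mathcal I_{\mathbb G}$, takes values in the adapted RCLL $L^p$ processes, and turns this convergence into locally uniform convergence in $L^p$.

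By [JKN, §2.1], $\mathcal I_{\mathbb G}$ is a vector space of adapted, strongly measurable processes. It contains all adapted, left-continuous, locally bounded processes, and the integral is linear on it. By closure, $\int_0^t(1_{(r,s]}H)[dX]=\int_{r\wedge t}^{s\wedge t}H[dX]$.

### 1.2. Equations driven by arbitrary integrators

**Assumption 1.1** (Integrator). Let $1\le q\le p\le\infty$. Let $\mathbb G,\mathbb H$ be compatible normed filtrations with $\mathcal G_t\subseteq\mathcal H_t$ and $\|\cdot\|_{\mathbb H}\le\|\cdot\|_{\mathbb G}$. The process $X$ is an $L^p$-integrator with respect to $\mathbb G$ and an $L^q$-integrator with respect to $\mathbb H$. If $q<p=\infty$, then $\mathcal C$ is a filtered $\mathrm W^*$-probability space.

By closure, the two integrals agree on $\mathcal I_{\mathbb G}\subseteq\mathcal I_{\mathbb H}$.

**Assumption 1.2** (Coefficient). The map $F\colon\mathbb R_+\times\bigcup_tL^p(\mathcal C_t)_\beta\to\bigcup_t\mathcal G_t$ is continuous and satisfies the following.

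1. $F(t,y)\in\mathcal G_t$ for $y\in L^p(\mathcal C_t)_\beta$.
2. If $\beta=\mathrm{sa}$, then $\int_r^tF(s,y)[dX(s)]$ is self-adjoint for $r\le t$ and $y\in L^p(\mathcal C_r)_{\mathrm{sa}}$.
3. For all $T,R$, there are constants $L,M$ such that, for $t\le T$ and $\|y\|_p,\|y'\|_p\le R$,
$$\|F(t,y)-F(t,y')\|_{\mathbb H}\le L\|y-y'\|_q,\qquad\|F(t,y)\|_{\mathbb G}\le M.$$

**Theorem 1.3** (Maximal solutions). *Under Assumptions 1.1 and 1.2, let $C$ be an adapted RCLL process in $L^p_\beta$. There are $T_\ell\in(0,\infty]$ and an adapted RCLL solution $Y\colon[0,T_\ell)\to L^p_\beta$ of*
$$Y(t)=C(t)+\int_0^tF(s,Y(s-))[dX(s)]\tag{1.2}$$
*such that every such solution on an interval containing $0$ is a restriction of $Y$. If $T_\ell<\infty$, then $\|Y(t)\|_p\to\infty$ as $t\nearrow T_\ell$. If for every $T$ there is $M_T$ with $\|F(t,y)\|_{\mathbb G}\le M_T(1+\|y\|_p)$ for $t\le T$, then $T_\ell=\infty$.*

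The hypotheses of [JKN, §3.1] imply ours and force $Y$ to be continuous, so their theorem is a special case. Theorem 1.3 also allows jumps at fixed times.

It is more general even for $L^p$-continuous drivers. Let $2<p<\infty$. By Kunita's inequality, the compensated Poisson process is an $L^p$-integrator for multiplication by adapted elements of $L^p$. Its increments over intervals of small length $h$ have norm of order $h^{1/p}$. The squares of these norms have unbounded sums over partitions, so (1.1) fails for every $\rho$.

### 1.3. Solutions up to a stopping time

In this subsection and in sections 3–5, $\mathcal C$ is a filtered $\mathrm W^*$-probability space, $2\le q<\infty$, and $T>0$ is fixed.

Call $\mathbb H$ a **bimodule filtration** if, for $S\in\mathcal H_t$ and contractions $a,b\in\mathcal C_t$, the map $aS(\cdot)b$ lies in $\mathcal H_t$ and has norm at most $\|S\|_{\mathbb H}$. This is what allows one to stop an integrand. It holds for the filtration $\mathbb F^{p_0;q}$ of all adapted bounded maps $L^{p_0}\to L^q$, and for the filtrations of classical multiplication operators.

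**Definition 1.4.** A **stopping time** is a decreasing family of projections $e(t)\in\mathcal C_t$, $0\le t\le T$. It is **strictly positive** if $\tau(e(t))\to1$ as $t\searrow0$.

A **solution up to $e$**, with initial value $y_0$, is an adapted process $Y\colon[0,T]\to\mathcal C_\beta$ that is bounded in operator norm, has left limits in $L^q$, and satisfies
$$Y(t)=e(t)Z(t)e(t),\qquad Z(t):=y_0+\int_0^tF(s,Y(s-))[dX(s)].\tag{1.3}$$

Up to endpoint and continuity conventions, $1-e$ is a quantum stopping time as in [BL, BGW]. Equation (1.3) says that the SDE holds in the corner that has not yet been stopped, and that $Y$ vanishes outside this corner. In the commutative case, this is the usual solution killed at a stopping time.

For $W\colon[0,T]\to L^q$, define the seminorm
$$[W]_t:=\sup\Big\|W(0)+\sum_{k=1}^na_k\big(W(t_k)-W(t_{k-1})\big)b_k\Big\|_q.$$
The supremum is over $0=t_0<\dots<t_n=t$ and contractions $a_k,b_k\in\mathcal C_{t_{k-1}}$. It is finite for stochastic integrals, by (4.1) below.

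**Theorem 1.5** (Existence up to a stopping time). *Let $X$ be an $L^q$-integrator with respect to a bimodule filtration $\mathbb H$. Let $F$ satisfy Assumption 1.2 with $p=\infty$ and $\mathbb G=\mathbb H$. For all $y_0\in L^q(\mathcal C_0)_\beta$ and $R,\varepsilon>0$, there are a stopping time $e$ and a solution $Y$ up to $e$ with the following properties.*

1. *$\sup_t\|Y(t)\|_\infty\le100R$, and $Y$ is the only solution up to $e$.*
2. *If $\|y_0\|_\infty\le R$, then $e$ is strictly positive.*
3. *Let $t\le T$, let $z\in\mathcal C$ be a central projection, and let $W\colon[0,T]\to L^q$. If $\|z(Z(s)-W(s))\|_\infty\le R$ for all $s\le t$, then*
$$\tau\big(z(1-e(t))\big)^{1/q}\le\varepsilon+\frac{10\,[W]_t}{R}.\tag{1.4}$$

Here $X$ need not be an $L^\infty$-integrator, and no growth condition is imposed on $F$ or its Lipschitz constants.

Estimate (1.4) takes the place of the blow-up alternative. With $W=0$, it says that, up to $\varepsilon$, nothing is stopped on a central projection under which $Z$ has stayed in the ball of radius $R$. With $z=1$ and $W=Z$, it is a Chebyshev bound. In section 5, we use it to recover the classical, free, and $\mathsf q$-Brownian maximal solutions as limits of stopped solutions.

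**Corollary 1.6.** *Let $X$ be a $\mathsf q$-Brownian motion with $-1\le\mathsf q<1$, or any self-adjoint $L^\infty$-measured decomposable process in $\mathcal C$ in the sense of [JKN, §2.2]. Let $f_i,g_i\colon\mathbb R\to\mathbb C$ and $h\colon\mathbb R\to\mathbb R$ be locally Lipschitz. For every $y_0\in(\mathcal C_0)_{\mathrm{sa}}$, the equation*
$$dY=\sum_{i=1}^k\big(f_i(Y)\,dX\,g_i(Y)+\overline{g_i}(Y)\,dX\,\overline{f_i}(Y)\big)+h(Y)\,dt$$
*has a solution up to a strictly positive stopping time $e$. If the $f_i,g_i$ are bounded and $h$ grows at most linearly, then $\tau(e(T))$ can be made arbitrarily close to $1$.*

The corresponding result of [JKN] needs globally Lipschitz functions.

Classically, stopped solutions patch together into a unique maximal solution. This last part of the classical theorem is false in the noncommutative setting, under any definition that admits global solutions.

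**Theorem 1.7** (Failure of global uniqueness). *In the hyperfinite $\mathrm{II}_1$ factor, there are a self-adjoint path $c$, continuous in every $L^p$ with $p<\infty$, and a bounded smooth function $h\colon\mathbb R_+\times\mathbb R\to\mathbb R$ such that*
$$\dot Y(t)=c(t)+h(t,Y(t)),\qquad Y(0)=0,$$
*has two distinct global self-adjoint solutions. Both take values in the factor and are $C^1$ in every $L^p$ with $p<\infty$. The equation satisfies the hypotheses of Theorem 1.5.*

We do not settle whether Theorem 1.5 extends to $1\le q<2$. All three cases in the question of [JKN] have $q\ge2$.

## 2. Arbitrary integrators

### 2.1. Semivariation

We replace $\rho$ by an analog of Bichteler's Daniell mean. We then cut time into pieces on which the driver is small, as in the classical method of Doléans-Dade, Protter, and Émery [Pr, Ch. V].

Let $X$ be an $L^p$-integrator with respect to $\mathbb G$. For a bounded, compactly supported Borel function $h\ge0$, set
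$$\Lambda(h)=\Lambda_{\mathbb G}(h):=\sup\Big\{\Big\|\int_0^tH[dX]\Big\|_p:\ t\ge0,\ H\in\mathcal I_{\mathbb G},\ \|H(\cdot)\|_{\mathbb G}\le h\Big\}.$$
The functional $\Lambda_{\mathbb H}$ is defined in the same way, using the $L^q$ norm. We write $u_-(t)=u(t-)$.

**Lemma 2.1.** *The functional $\Lambda$ is finite, monotone, and sublinear. For every $T>0$, the following hold.*

1. *If $h_n\to0$ pointwise and $0\le h_n\le c1_{[0,T]}$, then $\Lambda(h_n)\to0$.*
2. *For each $\gamma>0$, there are $0=t_0<\dots<t_m=T$ with $\Lambda(1_{(t_{k-1},t_k)})\le\gamma$ for all $k$.*
3. *For each $K$, there is $\Gamma$ with the following property. If $s\le T$ and an increasing function $u\colon[0,s]\to\mathbb R_+$ satisfies*
$$u(t)\le\delta+K\Lambda(u_-1_{(0,t]})\qquad(t\le s),$$
*then $u(s)\le\Gamma\delta$.*

*Proof.* If $\|H_n\|\le h_n$, then $H_n\to0$ boundedly, so the integrals tend to zero uniformly. This proves (1). Monotonicity and homogeneity are clear, and finiteness follows from (1) applied to $h/n$.

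By the monotone class theorem, $\mathcal I_{\mathbb G}$ is stable under multiplication by bounded Borel functions. If $\|H\|\le h_1+h_2$, we may therefore split $H$ with the weights $h_i/(h_1+h_2)$. This gives subadditivity.

By (1), each $t\in[0,T]$ lies in a relatively open interval $U_t$ with $\Lambda(1_{U_t\setminus\{t\}})\le\gamma$. Take a finite subcover, and partition $[0,T]$ by the corresponding points $t$ and the endpoints of the $U_t$. This proves (2).

For (3), extend $u$ constantly to $[0,T]$. Use (2) with $K\gamma\le1/2$, and put $a=K\Lambda(1_{[0,T]})$. Then $u(0)\le\delta$ and
$$u(t_k-)\le\delta+a\,u(t_{k-1})+\tfrac12u(t_k-),\qquad u(t_k)\le\delta+a\,u(t_k-).$$
Induction on $k$ finishes the proof. ∎

### 2.2. Proof of Theorem 1.3

Suppose $Y$ is adapted, locally bounded, and has left limits in $L^p_\beta$. On $(0,T]$, the process $F(\cdot,Y_-)$ is the bounded pointwise limit of
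$$\sum_i1_{(s_i,s_{i+1}]}F(\cdot,Y(s_i))\tag{2.1}$$
as the mesh tends to zero. It is therefore predictable, and its integral lies in $L^p_\beta$.

*Uniqueness.* For two solutions on a compact interval, $u(t)=\sup_{s\le t}\|Y(s)-Y'(s)\|_q$ satisfies $u(t)\le L\Lambda_{\mathbb H}(u_-1_{(0,t]})$. Hence $u=0$ by Lemma 2.1(3).

*Extension.* Suppose $Y$ solves (1.2) on $[0,r]$. For $r=0$, this just means $Y(0)=C(0)$. Put $D=Y(r)+C-C(r)$ and $R=1+\sup_{[r,r+1]}\|D\|_p$. Let $L,M$ correspond to $(r+1,R)$. Choose $r'\in(r,r+1]$ with
$$M\Lambda_{\mathbb G}(1_{(r,r']})\le1,\qquad L\Lambda_{\mathbb H}(1_{(r,r']})\le\tfrac12.$$
Let $\mathcal K$ be the set of adapted $V\colon[r,r']\to L^p_\beta$ such that $V(r)=0$ and
$$\|V(t)-V(s)\|_p\le M\Lambda_{\mathbb G}(1_{(s,t]})\qquad(s\le t).$$
By Lemma 2.1(1), its members are RCLL in $L^p$. Closed balls of $L^p(\mathcal C_t)$ are closed in $L^q$, by weak or weak* compactness when $q<p$. Thus $\mathcal K$ is complete in the uniform $L^q$ metric. The map
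$$V\mapsto\int_r^{\cdot}F\big(s,(D+V)(s-)\big)[dX(s)]$$
is a $\frac12$-contraction of $\mathcal K$, and its fixed point extends $Y$ to $[0,r']$. The union of all intervals of existence is therefore of the form $[0,T_\ell)$ with $T_\ell>0$.

*Blow-up.* Suppose $T_\ell<\infty$ and $\|Y(r_n)\|_p\le b$ for some sequence $r_n\nearrow T_\ell$. Put $R=b+2\sup_{[0,T_\ell]}\|C\|_p+2$, and let $M$ correspond to $(T_\ell,R)$. Choose $r=r_n$ with $M\Lambda_{\mathbb G}(1_{(r,T_\ell)})\le1$.

If $s=\inf\{t\ge r:\|Y(t)\|_p>R\}$ were less than $T_\ell$, right-continuity would give $\|Y(s)\|_p\ge R$, while the equation would give $\|Y(s)\|_p\le R-1$. So $Y$ is bounded. By Lemma 2.1(1), $Y-C$ is Cauchy as $t\nearrow T_\ell$. Hence $Y(T_\ell-)$ exists, and (1.2) extends $Y$ to $[0,T_\ell]$, a contradiction.

*Linear growth.* If $T_\ell<\infty$, Lemma 2.1(3) bounds $u(t)=1+\sup_{s\le t}\|Y(s)\|_p$ uniformly in $t<T_\ell$. This contradicts blow-up. ∎

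## 3. Stopping in continuous time

Cuculescu's projections [Cu] are the standard stopping times in discrete time. Their weak limits along partitions need not be projections. The known continuous-time maximal inequalities, such as those of [HJP], do not produce adapted decreasing families either. We obtain such families by first removing the large jumps of an increasing majorant.

In this section, $\varphi$ denotes any trace $\tau(z\,\cdot)$ with $z$ a central projection. No construction depends on $\varphi$. We often use $\varphi(\bigvee f_i)\le\sum\varphi(f_i)$ for projections $f_i$. An **increasing process** is an adapted increasing map $[0,T]\to L^1_+$, with no continuity assumed.

Partitions $\Pi$ of $[0,T]$ are directed by refinement. We write $\sum_I$ for a sum over the intervals $I=[s,u]$ of $\Pi$, and $\Delta_IA=A(u)-A(s)$. Fix an ultrafilter refining the order filter on partitions, and let $\lim_\Pi$ denote the weak $L^1$ limit along it. This limit exists for nets in an order interval $[0,a]$, since such intervals are weakly compact. It preserves order and adaptedness. On $[0,1]\subseteq\mathcal C$, it is also the weak* limit.

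### 3.1. Increasing processes

**Lemma 3.1** (Cuculescu's construction). *Let $A$ be an increasing process, $\Pi=\{t_k\}$ a partition, and $\lambda>0$. There is a stopping time $c$, constant on each $[t_k,t_{k+1})$, such that*
$$c(t_k)A(t_k)c(t_k)\le\lambda,\qquad\varphi(1-c(t))\le\varphi(A(t))/\lambda.$$
*The projection $c(t)$ depends only on $A|_{[0,t]}$.*

*Proof.* Put $c_{-1}=1$, $d_k=1_{(\lambda,\infty)}(c_{k-1}A(t_k)c_{k-1})$, and $c(t_k)=c_k=c_{k-1}-d_k$. For $t_k\le t$, we have $\lambda\varphi(d_k)\le\varphi(d_kA(t))$. Sum over $k$. ∎

The next lemma is an operator form of Skorokhod reflection.

**Lemma 3.2.** *Let $x$ be an increasing process with $x(0)=0$, and let $\lambda>0$. There is an increasing process $B$ with*
$$B\le x\le4\lambda+B,\qquad\tau(B(T))\le4\tau\big((x(T)-\lambda)_+\big).$$

*Proof.* On a partition $\{t_k\}$, put $y_0=0$ and
$$w_k=y_{k-1}+x(t_k)-x(t_{k-1}),\qquad y_k=\min(w_k,4\lambda),\qquad b_k=(w_k-4\lambda)_+.$$
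Then $B^\Pi(t_k):=\sum_{j\le k}b_j=x(t_k)-y_k$ satisfies the order inequalities.

Let $f=1_{[0,2\lambda]}(x(T))$. Since $4\lambda\operatorname{supp}b_k\le y_k\le x(T)$, we have $\|f\operatorname{supp}b_k\|_\infty^2\le\frac12$. Hence $\tau(fb_k)\le\frac12\tau(b_k)$, and
$$\tau(B^\Pi(T))\le2\tau\big((1-f)B^\Pi(T)\big)\le2\tau\big((1-f)x(T)\big)\le4\tau\big((x(T)-\lambda)_+\big).$$
Take $B(t)=\lim_\Pi B^\Pi(t)$. ∎

**Lemma 3.3** (Large jumps). *Let $A$ be an increasing process and $\lambda>0$. There is an increasing process $N$ such that $A-N$ is an increasing process,*
$$\varphi(\operatorname{supp}N(t))\le\frac{2\varphi(A(t))}{\lambda},\qquad\text{and}\qquad\inf_\Pi\sum_I\tau\big((\Delta_I(A-N)-\lambda)_+\big)=0.$$

*Proof.* Let $a_1,\dots,a_m\in L^1_+$, $a=\sum a_i$, and $n=\sum a_i1_{(\lambda,\infty)}(a_i)$. We claim that
$$\tau\big(n1_{[0,\lambda/2]}(a)\big)+\tau\big((a-n-\lambda)_+\big)\le\tau\big((a-\lambda)_+\big)-\sum_i\tau\big((a_i-\lambda)_+\big).\tag{3.1}$$

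Let $V$ be the column with entries $a_i^{1/2}$. Put $G=VV^*$ and $Q=\operatorname{diag}(1_{(\lambda,\infty)}(a_i))$. Let $\operatorname{Tr}$ be the unnormalized trace on $M_m(\mathcal C)$. The operators $G$ and $a=V^*V$ have the same spectral distribution away from zero. So the right side of (3.1) equals
$$\operatorname{Tr}(G-\lambda)_+-\operatorname{Tr}Q(G-\lambda)=\operatorname{Tr}Q(\lambda-G)_++\operatorname{Tr}(1-Q)(G-\lambda)_+.$$
Since $n=V^*QV$,
$$\tau\big(n1_{[0,\lambda/2]}(a)\big)=\operatorname{Tr}QG1_{[0,\lambda/2]}(G)\le\operatorname{Tr}Q(\lambda-G)_+.$$
Also, $a-n=V^*(1-Q)V$ has the same distribution away from zero as
$$(1-Q)G(1-Q)\le\lambda+(1-Q)(G-\lambda)_+(1-Q).$$
Hence $\tau((a-n-\lambda)_+)\le\operatorname{Tr}(1-Q)(G-\lambda)_+$. This proves (3.1).

In particular, $\Phi(\Pi)=\sum_I\tau((\Delta_IA-\lambda)_+)$ decreases under refinement. So $\eta(\Pi):=\Phi(\Pi)-\inf\Phi$ tends to zero. For $t\in\Pi$, put
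$$N^\Pi(t)=\sum_{I\subseteq[0,t]}\Delta_IA\;1_{(\lambda,\infty)}(\Delta_IA),$$
and let $N(t)=\lim_\Pi N^\Pi(t)$. Both $N$ and $A-N$ are increasing processes.

Fix $\Pi$, and let $f_I=1_{(\lambda/2,\infty)}(\Delta_IA)$. Apply (3.1) on each interval of $\Pi$ to the increments along a finer partition, and take the limit over the finer partition. The functional $x\mapsto\tau((x-\lambda)_+)=\sup_{0\le b\le1}\tau(b(x-\lambda))$ is weakly lower semicontinuous, so
$$\sum_I\tau\big((1-f_I)\Delta_IN\big)+\sum_I\tau\big((\Delta_I(A-N)-\lambda)_+\big)\le\eta(\Pi).$$
This proves the last assertion.

For $t\in\Pi$, the projection $f^\Pi=\bigvee_{I\subseteq[0,t]}f_I$ satisfies
$$\varphi(f^\Pi)\le2\varphi(A(t))/\lambda,\qquad\tau\big((1-f^\Pi)N(t)\big)\le\eta(\Pi).$$
The limit $b=\lim_\Pi f^\Pi$ is a positive contraction with $\tau((1-b)N(t))=0$. Therefore $\operatorname{supp}N(t)\le b$, which gives the support bound. ∎

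**Proposition 3.4.** *Let $A$ be an increasing process and $\eta>0$. There is a stopping time $g$ with*
$$g(t)A(t)g(t)\le10,\qquad\varphi(1-g(t))\le3\varphi(A(t))+\eta\qquad(t\le T).$$
*If $\tau(A(t))\to0$ as $t\searrow0$, then $g$ is strictly positive.*

*Proof.* Given $\lambda,\delta>0$, we first find a stopping time $g'$ and an increasing process $A'\le A$ with
$$\tau(A'(T))\le\delta,\qquad g'(A-A')g'\le5\lambda,\qquad\varphi(1-g')\le3\varphi(A)/\lambda.\tag{3.2}$$

Take $N$ from Lemma 3.3, and choose $\Pi$ for which the sum in that lemma is at most $\delta/4$. For an interval $I=[s,u]$ of $\Pi$, put
$$x^I(t)=(A-N)(t\wedge u)-(A-N)(t\wedge s).$$
Let $B^I$ be given by Lemma 3.2 for $x^I$, and let $c$ be given by Lemma 3.1. Set
$$A'=\sum_IB^I,\qquad g'=c\wedge(1-\operatorname{supp}N).$$
For $s\le t<u$, we have $A(t)\le A(s)+N(t)+4\lambda+A'(t)$. Compressing by $g'(t)$ gives the middle inequality of (3.2). At $t=T$, it follows directly from Lemma 3.1. The other two inequalities are immediate from the lemmas.

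Now put $A^0=A$. Obtain $g^n$ and $A^{n+1}$ from $A^n$ by (3.2), with $\lambda=2^{-n}$ and $\delta=4^{-n-1}\eta/3$. Let $g=\bigwedge_ng^n$. Telescoping gives $g(A-A^n)g\le10$, and $A^n(t)\to0$ in $L^1$. Hence $gAg\le10$. Moreover,
$$\varphi(1-g(t))\le3\sum_{n\ge0}2^n\varphi(A^n(t))\le3\varphi(A(t))+\eta.$$
Since $A^n\le A$, dominated convergence in this series gives the last assertion. ∎

### 3.2. General processes

The next proof uses a one-sided form of Cuculescu's construction, as in noncommutative Kolmogorov inequalities [Ba, Lu]. Dyadic levels are combined as in [Ra, Di]. The point to retain is that the majorant is adapted and increasing.

**Lemma 3.5.** *Let $\lambda>0$. To each adapted $W$ with $[W]_T<\infty$, one can assign an increasing process $A$ such that $A(t)$ depends only on $W|_{[0,t]}$ and*
$$|W(t)|\le6\lambda(1+A(t)),\qquad|W(t)^*|\le6\lambda(1+A(t)).$$
*Moreover, $\varphi(A(t))\le24([W']_t/\lambda)^q$ whenever $\varphi=\tau(z\,\cdot)$ and $W'\colon[0,T]\to L^q$ satisfy*
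$$\|z(W(s)-W'(s))\|_\infty\le\lambda\qquad(s\le t).\tag{3.3}$$

*Proof.* Fix $\Pi=\{t_k\}$ and $j\ge0$. Put $\ell=2^{j+1}\lambda$ and $W_k=W(t_k)$. Define
$$c_{-1}=1,\qquad d_k=1_{(\ell,\infty)}(|W_kc_{k-1}|),\qquad c_k=c_{k-1}-d_k.$$
Then $\|W_kc_k\|_\infty\le\ell$. Suppose (3.3) holds with $t=t_n$, and put
$$U=W'_0+\sum_{k=1}^n(W'_k-W'_{k-1})c_{k-1}.$$
For $k\le n$, we have $Ud_k=W'_kd_k$. Thus
$$\ell\|zd_k\|_2\le\|W_kzd_k\|_2\le\|Uzd_k\|_2+\lambda\|zd_k\|_2.$$
Move the last term to the left, square, and sum over $k$. Hölder's inequality gives
$$\tfrac\ell2\,\varphi(1-c_n)^{1/2}\le\|Uz(1-c_n)\|_2\le[W']_t\,\varphi(1-c_n)^{1/2-1/q}.$$
Hence $\varphi(1-c_n)\le4^{-j}\theta$, where $\theta=([W']_t/\lambda)^q$.

Perform this construction for $W$ and $W^*$ at all levels $i\ge j$. Let $r^j(t_n)$ be the supremum of all the resulting projections $1-c_n$. Then $r^j$ is adapted, increases in time, and decreases in $j$. It satisfies
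$$\varphi(r^j(t))\le3\cdot4^{-j}\theta.\tag{3.4}$$
Put $A^\Pi=2\sum_{j\ge0}3^jr^j$. Then $\varphi(A^\Pi(t))\le24\theta$. By (3.4) with $z=1$ and $W'=W$, this series converges in $L^1$ uniformly in $\Pi$. So $A(t)=\lim_\Pi A^\Pi(t)$ exists. It depends only on $W|_{[0,t]}$, because the ultrafilter is fixed.

At a time of $\Pi$, let $f_0=1-r^0$ and $f_j=r^{j-1}-r^j$ for $j\ge1$. These projections sum to $1$, and
$$1+A^\Pi=\sum_j3^jf_j,\qquad\|Wf_j\|_\infty\le2^{j+1}\lambda.$$
It follows that $\|W(1+A^\Pi)^{-1}\|_\infty\le6\lambda$, that is, $|W|^2\le36\lambda^2(1+A^\Pi)^2$. The square root is operator monotone, so $|W|\le6\lambda(1+A^\Pi)$. The same holds for $W^*$. Pass to the limit. ∎

**Theorem 3.6** (Stopping theorem). *Fix $\lambda,\eta>0$ and a partition $\Sigma$ of $[0,T]$. To each adapted $W$ with $[W]_T<\infty$, one can assign a stopping time $g$ with the following properties.*

1. *$\|g(t)W(t)g(t)\|_\infty\le72\lambda$ for all $t$.*
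2. *Under (3.3), $\varphi(1-g(t))^{1/q}\le\eta+10[W']_t/\lambda$.*
3. *If $\|W(0)\|_\infty\le\lambda$ and $[W-W(0)]_t\to0$ as $t\searrow0$, then $g$ is strictly positive.*
4. *If $u\in\Sigma$ and $J$ is $[0,u)$ or $[0,u]$, then $g|_J$ depends only on $W|_J$.*

*Proof.* Take $A$ from Lemma 3.5. For each interval $I=[s,u]$ of $\Sigma$, define
$$A^I(t)=\begin{cases}0,&t\le s,\\ A(t)-A(s),&s\le t<u,\\ A(u-)-A(s),&t\ge u.\end{cases}$$
The left limit exists in $L^1$ by monotonicity. Choose a stopping time $g^I$, as a function of $A^I$ alone, by Proposition 3.4 with error $\eta^q/\#\Sigma$. We may reset $g^I=1$ on $[0,s]$. Let $c$ be given by Lemma 3.1 for $A$ and $\Sigma$ at level $1$. Put $g=c\wedge\bigwedge_Ig^I$. Property (4) holds by construction.

For $s\le t<u$, we have $A(t)=A(s)+A^I(t)$. Hence $gAg\le11$, and this also holds at $T$. By polar decomposition,
$$\|gWg\|_\infty\le\big\|g|W^*|g\big\|_\infty^{1/2}\big\|g|W|g\big\|_\infty^{1/2}\le72\lambda.$$
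Since $\sum_IA^I\le A$,
$$\varphi(1-g(t))\le4\varphi(A(t))+\eta^q\le96([W']_t/\lambda)^q+\eta^q,$$
which gives (2).

In case (3), Lemma 3.5 with $z=1$ and $W'=W-W(0)$ shows that $\tau(A(t))\to0$ as $t\searrow0$. Then $c$ and all the $g^I$ are strictly positive, and so is $g$. ∎

## 4. Proof of Theorem 1.5

Write $\Lambda=\Lambda_{\mathbb H}$ and $\langle H\rangle_t=\Lambda(1_{(0,t]}\|H\|_{\mathbb H})$. If $a,b\in\mathcal C_s$ are contractions, then by closure $1_{(s,u]}aH(\cdot)b$ is predictable, with integral $a(\int_s^uH[dX])b$. Consequently,
$$\Big[\int_0^\cdot H[dX]\Big]_t\le\langle H\rangle_t.\tag{4.1}$$

If $Y$ is adapted, bounded in operator norm, and has left limits in $L^q$, then the Lipschitz condition makes (2.1) converge to $F(\cdot,Y_-)$. So the integral in (1.3) is defined. If $Z$ is RCLL in $L^q$ and $e$ is a stopping time, then $eZe$ has left limits in $L^q$, because $q<\infty$.

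We also use the following estimate. If $f\le e$ are projections and $y=eye$, then
$$\|fyf-y\|_q\le2\|y\|_\infty\,\tau(e-f)^{1/q}.\tag{4.2}$$

Uniqueness for a fixed $e$ follows as in subsection 2.2, since compression contracts the $L^q$ norm.

The difficulty in proving existence is that stopping changes the integrand, even in the surviving corner, and this may force further stopping. We make a sequence of corrections whose costs are summable. Put $R_*=100R$, and let $L,M$ correspond to $(T,R_*)$.

**Step 1: One correction.** Let $\lambda,\eta,\delta>0$. Let $e$ be a stopping time and $Z$ an adapted process with $[Z]_T<\infty$ and $\sup\|eZe\|_\infty+72\lambda\le R_*$. We construct a partition $\Sigma$ and a predictable $H'$ with $\|H'\|\le M$ that have the following property. Put
$$Z'=y_0+\int_0^\cdot H'[dX],\qquad e'=e\wedge g,\qquad Y'=e'Z'e',$$
where $g$ is assigned to $Z'-Z$ by Theorem 3.6. Then $Z'$ takes values in $L^q_\beta$, and
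$$\sup\|Y'\|_\infty\le\sup\|eZe\|_\infty+72\lambda,\qquad\langle H'-F(\cdot,Y'_-)\rangle_T\le\delta.\tag{4.3}$$

The first inequality holds for every $H'$, by Theorem 3.6(1).

Choose $\Sigma=\{t_k\}$ by Lemma 2.1(2), with $\gamma$ specified below. Set $H'(0)=0$, and define recursively
$$H'(t)=F(t,Y'(t_k))\quad(t_k<t<t_{k+1}),\qquad H'(t_{k+1})=F(t_{k+1},Y'(t_{k+1}-)).$$
At each step, we compute $Y'$ by extending the part of $H'$ already defined by zero. By Theorem 3.6(4), later steps do not alter the values of $Y'$ that have been used.

Both kinds of pieces of $H'$ are bounded limits of processes $1_{(s,u]}F(\cdot,Y'(s))$. Therefore $H'$ is predictable and $Z'$ takes values in $L^q_\beta$.

Let $\mu_k=\tau(e'(t_k)-e'(t_{k+1}))$, so that $\sum\mu_k\le1$. By (4.2),
$$\|Y'(t)-Y'(t_k)\|_q\le M\gamma+2R_*\mu_k^{1/q}\qquad(t_k<t<t_{k+1}).$$
For any $\theta>0$, at most $\theta^{-q}$ indices satisfy $\mu_k^{1/q}>\theta$. The difference $H'-F(\cdot,Y'_-)$ vanishes at the nonzero points of $\Sigma$. Hence
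$$\langle H'-F(\cdot,Y'_-)\rangle_T\le L(M\gamma+2R_*\theta)\Lambda(1_{[0,T]})+2LR_*\theta^{-q}\gamma.$$
This bound does not involve $g$. Choosing first $\theta$ and then $\gamma$ small gives (4.3).

**Step 2: Iteration.** Let $\lambda_0=R$ and $\lambda_n=2^{-n}R/3$ for $n\ge1$. Then $72\sum\lambda_n\le R_*$. Let $\delta_n\searrow0$ be a sequence to be chosen below.

Start with $e^{-1}=1$ and $Z^{-1}=0$. At stage $n\ge0$, apply Step 1 with parameters $(\lambda_n,\eta_n,\delta_n)$, where $\eta_0=\varepsilon/2$ and $\eta_n=\delta_{n-1}$ for $n\ge1$. This gives $H^n$, $Z^n$, $g^n$, $e^n=e^{n-1}\wedge g^n$, and $Y^n$, with $\|Y^n\|_\infty\le R_*$.

Fix $n\ge1$, and put $u(t)=\langle H^n-H^{n-1}\rangle_t$. By (4.1) and Theorem 3.6(2),
$$\tau(1-g^n(t))^{1/q}\le\delta_{n-1}+10u(t)/\lambda_n.$$
Since $\tau(e^{n-1}-e^n)\le\tau(1-g^n)$, estimate (4.2) gives
$$\|Y^n(t)-Y^{n-1}(t)\|_q\le(1+20R_*/\lambda_n)\,u(t)+2R_*\delta_{n-1}.$$
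On the other hand, (4.3) gives
$$u(t)\le2\delta_{n-1}+L\,\Lambda\big(1_{(0,t]}\|Y^n_--Y^{n-1}_-\|_q\big).$$
Lemma 2.1(3) now yields
$$[Z^n-Z^{n-1}]_T+\tau(1-g^n(T))^{1/q}+\sup_t\|Y^n(t)-Y^{n-1}(t)\|_q\le K_n\delta_{n-1}.\tag{4.4}$$
The constant $K_n$ depends only on $\lambda_n$, $R_*$, $L$, $T$, and $\Lambda$. In particular, it does not depend on the partitions or on the sequence $(\delta_n)$. We may therefore choose this sequence in advance so that
$$\kappa:=\sum_{n\ge1}K_n\delta_{n-1}\quad\text{satisfies}\quad(1+10/R)\kappa\le\varepsilon/2.$$

**Step 3: Passage to the limit.** Let $e=\bigwedge_{n\ge0}g^n$. By (4.4), we have $e^n\to e$, $Z^n\to Z$, and $Y^n\to Y$ uniformly in $L^q$, for some processes $Z$ and $Y$. They satisfy $Y=eZe$, $\|Y\|_\infty\le R_*$, and $[Z-Z^0]_T\le\kappa$. Moreover,
$$\langle H^n-F(\cdot,Y_-)\rangle_T\le\delta_n+L\Lambda(1_{[0,T]})\sup_t\|Y^n(t)-Y(t)\|_q\to0.$$
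Thus (1.3) holds, which proves (1).

If $\|y_0\|_\infty\le R$, every $g^n$ is strictly positive, by (4.1), Lemma 2.1(1), and Theorem 3.6(3). Since $\sum_n\tau(1-g^n(T))<\infty$, dominated convergence proves (2).

Finally, let $z$, $W$, and $t$ be as in (3). Apply Theorem 3.6(2) to $Z^0$, with $W'=W+Z^0-Z$. Together with (4.4), this gives
$$\tau\big(z(1-e(t))\big)^{1/q}\le\frac\varepsilon2+\frac{10([W]_t+\kappa)}R+\kappa\le\varepsilon+\frac{10[W]_t}R.\qquad∎$$

**Remark 4.1** (Systems). If $\mathcal C=\mathcal A^m$ with the averaged trace, all coordinates can be stopped at once. In Theorem 3.6, replace each coordinate of $g$ by the infimum of its $m$ coordinates. For diagonal $z$, this multiplies $\tau(z(1-g))$ by at most $m$. The same proof then gives a diagonal $e$ satisfying (1.4) for diagonal $z$, with $10m$ in place of $10$.

**Remark 4.2** (Linear growth). Suppose $\|F(t,y)\|_{\mathbb H}\le M_T(1+\|y\|_q)$ for $t\le T$. Then (4.1) and Lemma 2.1(3), applied to $u(t)=1+[Z]_t$, give $[Z]_T\le K$ with $K$ independent of $R$ and $\varepsilon$. Hence $\tau(1-e(T))\le(\varepsilon+10K/R)^q$.

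## 5. Examples

### 5.1. Free Brownian and measured decomposable drivers

We use two known results.

- An $L^\infty$-measured decomposable process, such as $(X(t),t)$ for a free or $\mathsf q$-Brownian motion $X$, is an $L^q$-integrator with respect to $\mathbb F^{\infty;q}$ [JKN, §2.2].
- If $f\colon\mathbb R\to\mathbb C$ is Lipschitz and $y,y'$ are self-adjoint, then $\|f(y)-f(y')\|_q\le c_q\operatorname{Lip}(f)\|y-y'\|_q$ [PS].

*Proof of Corollary 1.6.* Cut the functions off outside a compact interval and apply the second result. On each operator-norm ball, we obtain
$$\|f_i(y)xg_i(y)-f_i(y')xg_i(y')\|_q\le L\|x\|_\infty\|y-y'\|_q,$$
and a similar bound for $h$. So Theorem 1.5 applies to the driver $(X(t),t)$. The last assertion follows from Remark 4.2. ∎

The free and $\mathsf q$-Brownian equations of [JKN, §1.3] satisfy the hypotheses of Theorem 1.5. For $T<T_\ell$, their maximal solutions fall under cases (a) and (b), respectively, of the next result.

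**Proposition 5.1.** *In the setting of Theorem 1.5, let $\bar Y$ solve (1.2) on $[0,T]$ with $C\equiv y_0$. Then $\tau(1-e(T))\to0$ and $\sup_t\|Y(t)-\bar Y(t)\|_q\to0$ in each of the following cases.*

*(a) $R\ge\sup_t\|\bar Y(t)\|_\infty$ is fixed and $\varepsilon\to0$.*

*(b) $F$ satisfies Assumption 1.2 with $p=q$, and $R\to\infty$, $\varepsilon\to0$.*

*Proof.* Put $u(t)=[Z-\bar Y]_t$. Then
$$\|Y(t)-\bar Y(t)\|_q\le u(t)+\|(e\bar Ye-\bar Y)(t)\|_q.$$

(a) By (4.2) and (1.4) with $W=Z-\bar Y$, the right side is at most $21u(t)+2R\varepsilon$. Now (4.1) and Lemma 2.1(3) give $u(T)=O(\varepsilon)$. Both claims follow.

(b) Let $s=\sup\{t\le T:u(t)\le1\}$. On $(0,s]$, the process $Y_-$ stays in an $L^q$ ball independent of $R$ and $\varepsilon$. So $[Z]_s$ is uniformly bounded, and (1.4) with $W=Z$ gives $\tau(1-e(s))\to0$. The range of $\bar Y$ is relatively compact in $L^q$, so $\sup_{t\le s}\|(e\bar Ye-\bar Y)(t)\|_q\to0$. Lemma 2.1(3) then gives $u(s)\to0$. By (4.1) and Lemma 2.1(1), $u$ is right-continuous. Hence $s=T$ eventually. ∎

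### 5.2. Classical Brownian driver

Consider an Itô equation in $\mathbb R^m$ whose coefficients are continuous and locally Lipschitz in space, locally uniformly in time. Assume the usual conditions. Take $\mathcal C=L^\infty(\Omega)^m$ and $X(t)=(B_t,t)$. Let $\mathcal H_t$ consist of multiplication by $\mathscr F_t$-measurable matrices, normed by the sum of the $L^q$ norms of the entries. This is a bimodule filtration, and $X$ is an $L^q$-integrator by the Burkholder–Davis–Gundy inequality. The classical local Lipschitz condition gives Assumption 1.2 with $p=\infty$.

By Remark 4.1, we obtain a classical stopping time $\sigma\le T$ with $1_{\{t<\sigma\}}\le e(t)\le1_{\{t\le\sigma\}}$. The continuous version of $Z$ solves the Itô equation on $[0,\sigma]$. If $\|y_0\|_\infty\le R$, then $\sigma>0$ almost surely.

The process $W=Z-Z_{\cdot\wedge\sigma}$ is the integral of $1_{(\sigma,T]}F(\cdot,0)$. So $[W]_T\le K$ with $K$ independent of $R$ and $\varepsilon$. Let $z$ be the indicator of $\{\sup_{t\le\sigma}|Z_t|\le R\}$. Then (1.4) gives
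$$P\Big(\sigma<T,\ \sup_{t\le\sigma}|Z_t|\le R\Big)\le(\varepsilon+10mK/R)^q.$$
With probability tending to one, the solution therefore runs until time $T$ or leaves the ball of radius $R$. Classical pathwise uniqueness patches these solutions into the solution up to the explosion time.

### 5.3. Proof of Theorem 1.7

Scheutzow [Sc] found a related failure of uniqueness for McKean–Vlasov equations. Here the cause is that a noncommuting perturbation can enlarge its own support.

*A $2\times2$ model.* Let $E_{ij}$ be the matrix units of $M_2$. Let $\alpha_1,\alpha_2$ increase smoothly from $0$ to $1$ on $[0,1]$, with derivatives supported in $[0.2,0.4]$ and $[0.6,0.8]$, respectively. Choose smooth real functions $\phi_1,\phi_2$, supported in $(-4,4)$, with
$$\phi_1=1\text{ on }[-1,0]\cup[2,3],\quad\phi_1(\pm\sqrt2)=0,\qquad\phi_2=1\text{ on }[1,2],\quad\phi_2(-2)=\phi_2(0)=0.$$
Choose a smooth self-adjoint path $y$ in $M_2$, compactly supported in $(0,1)$, that equals $\sqrt2(E_{12}+E_{21})$ on $[0.2,0.4]$ and $-2E_{11}$ on $[0.6,0.8]$. Put
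$$k(s,x)=\alpha_1'(s)\phi_1(x)+\alpha_2'(s)\phi_2(x),\qquad d=E_{11}+\alpha_1I+\alpha_2E_{22}.$$
On $[0.2,0.4]$, the eigenvalues of $y$ are $\pm\sqrt2$, and those of $y+d$ are $\alpha_1-1$ and $\alpha_1+2$. On $[0.6,0.8]$, we have $y+d=\operatorname{diag}(0,1+\alpha_2)$. It follows that
$$d'=k(s,y+d)-k(s,y),\qquad d(0)=E_{11},\qquad d(1)=2I.\tag{5.1}$$

*Iterating the model.* In the factor $\bigotimes_1^\infty M_2$, let
$$\iota_n(x)=E_{11}^{\otimes n}\otimes x\otimes1,\qquad f_n=\iota_n(I).$$
Then $\tau(f_n)=2^{-n}$ and $\iota_n(E_{11})=f_{n+1}$. Let $\chi$ be a smooth real function, compactly supported in $(0,1)$ and equal to $1$ on $[0.2,0.8]$. For $n\ge1$ and $\frac1{n+1}\le t\le\frac1n$, put $s=n(n+1)(t-\frac1{n+1})$ and
$$\begin{aligned}Y(t)&=n\chi(s)f_n+2^{-n}\iota_n(y(s)),\\ D(t)&=2^{-n}\iota_n(d(s)),\\ h(t,x)&=2^{-n}n(n+1)\,k\big(s,2^n(x-n)\big).\end{aligned}$$
Let all three vanish at $t=0$. For $t\ge1$, set $Y=0$, $h=0$, and $D=f_1$.

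The boundary values in (5.1) make the pieces of $D$ match. The $n$th piece of $h$ is supported where $|x-n|\le2$, so these pieces are locally finite. Hence $h$ is smooth. On the $n$th time interval,
$$\|\dot Y\|_p=O(n^32^{-n/p}),\qquad\|\dot D\|_\infty+\sup_x|h(t,x)|=O(n^22^{-n}).$$
Thus $h$ is bounded. For every $p<\infty$, the paths $Y$ and $D$ are $C^1$ in $L^p$, and $c:=\dot Y-h(\cdot,Y)$ is continuous in $L^p$.

By (5.1), the identity $\dot D=h(t,Y+D)-h(t,Y)$ holds under $f_n$ on the $n$th interval. Under $1-f_n$, both sides vanish. So $Y$ and $Y+D$ both solve the equation, and they differ by $f_1$ at time $1$.

Finally, take the constant filtration, $\mathcal B=\mathbb C$, $X(t)=t$, and $\mathcal H_t=L^q$ acting on scalars. By [PS], the coefficient $F(t,y)=c(t)+h(t,y)$ satisfies the hypotheses of Theorem 1.5. The two solutions have unbounded operator norm as $t\searrow0$, so they do not contradict Theorem 1.5(1). ∎
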